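\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathsf A}
\newcommand{\St}{\mathsf S_t}
\newcommand{\U}{\mathsf U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\ig}[1]{\int_{\R}{#1}\,d\gamma}
\newcommand{\imu}[1]{\int_{\R^{2d}}{#1}\,d\mu}
\newcommand{\eps}{\varepsilon}

\title{$\varphi$-Fisher informations: optimal improved decay\\
for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the kinetic Fokker-Planck equation with harmonic confinement, Dolbeault and Li showed that a twisted $\varphi_p$-Fisher information, $1<p<2$, decays faster than its optimal exponential rate at almost every time. They left open the size of the gain. We prove a pointwise nonlinear improvement of the $\mathrm H^1$ hypocoercive estimate, for all $\varphi$-entropies and all potentials with bounded Hessian. In the harmonic case it is optimal at every time and for all values of the solution and of its gradient. The improvement is strict for every $\varphi$-entropy except the Gibbs entropy. For $\varphi_p$ we deduce an explicit, dimension-free global inequality. In the harmonic case we find the order of the guaranteed gain uniformly in time and in the size of the data, together with its asymptotics for small data, large data and large times. We also show that the theorem of Dolbeault and Li holds with a constant twist, that its exact range is $1<p\le2$, and that its exceptional set of times is empty or an arithmetic progression.
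\end{abstract}

\section{Introduction}\label{Sec:Intro}

A $\varphi$\emph{-entropy} is generated by a nonnegative function $\varphi\in C^2(0,+\infty)$ such that
\begin{equation}\label{Adm}
\varphi(1)=0\,,\quad\varphi''>0\quad\mbox{and}\quad\chi:=1/\varphi''\ \mbox{is concave}\,.
\end{equation}
The main examples are $\varphi_p(s)=\big(s^p-1-p\,(s-1)\big)/(p-1)$ with $p\in(1,2]$, and $\varphi_1(s)=s\log s-s+1$, which generates the Gibbs entropy. We use them to study the \emph{kinetic Fokker-Planck equation}
\begin{equation}\label{KFP}
\frac{\partial g}{\partial t}+v\cdot\nabla_xg-\nabla\psi(x)\cdot\nabla_vg=\Delta_vg-v\cdot\nabla_vg\,,\quad z=(x,v)\in\R^d\times\R^d\,.
\end{equation}
Here $g$ is a density with respect to the invariant measure $d\mu=(2\pi)^{-d/2}e^{-\psi(x)-|v|^2/2}\,dx\,dv$. We assume throughout that
\[
\psi\in C^2(\R^d)\,,\quad\int_{\R^d}e^{-\psi}\,dx=1\,,\quad K:=\sup_{x\in\R^d}\|\Hess\psi(x)\|<\infty\,,
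\]
where $\|\cdot\|$ is the operator norm. The solution with initial datum $g_0$ is $g(t,\cdot)=\St g_0$, where $\St$ is the Markov semigroup associated with~\eqref{KFP}. We call a function \emph{regular} if it is of class $C^1$, bounded, with bounded gradient and positive infimum.

The $\mathrm H^1$ approach to hypocoercivity relies on a \emph{twisted Fisher information}
\[
\mathcal I[g]:=\imu{\varphi''(g)\,|\nabla g|_\M^2}\,,\quad|\xi|_\M^2:=\xi\cdot\M\,\xi\,,\quad\nabla=(\nabla_x,\nabla_v)\,,
\]
where $\M$ is a constant symmetric positive definite matrix. We fix $\Lambda\in\R$ such that
\begin{equation}\label{Lyap}
\A(x)\,\M+\M\,\A(x)^T\le-\,\Lambda\,\M\quad\forall\,x\in\R^d\,,\quad\mbox{where}\quad\A(x):=\begin{pmatrix}0&-\Id\\ \Hess\psi(x)&-\Id\end{pmatrix}.
\end{equation}
Such a $\Lambda$ exists for any $\M$. By the \emph{harmonic case} we mean
\[
\psi(x)=\tfrac12\,|x|^2+\tfrac d2\log(2\pi)\,,\quad|\xi|_\M^2=|\xi_x|^2+\xi_x\cdot\xi_v+|\xi_v|^2\,,\quad\Lambda=1\,,
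\]
for which~\eqref{Lyap} is an equality. With the same $\M$ and a general potential, one can take $\Lambda=1-\frac2{\sqrt3}\sup_x\|\Hess\psi(x)-\Id\|$. The following linear estimate is well known: see~\cite{Villani,AE,Baudoin,Monmarche} for its integrated and pointwise forms.

\begin{proposition}\label{Prop:Linear}
If $g_0$ is regular, then $\varphi''(g)\,|\nabla g|_\M^2\le e^{-\Lambda t}\,\St\big(\varphi''(g_0)\,|\nabla g_0|_\M^2\big)$. As a consequence, $\mathcal I[g(t,\cdot)]\le e^{-\Lambda t}\,\mathcal I[g_0]$.
\end{proposition}

When $\varphi=\varphi_p$, we set $h:=g^{p/2}$ and
\[
J(t):=\imu{|\nabla h|_\M^2}=\frac p4\,\mathcal I[g(t,\cdot)]\,,\quad N(t):=\imu{h^2}\,.
\]
We say that $g_0$ is \emph{admissible} if $g_0\ge0$, $\imu{g_0}=1$, $g_0\not\equiv1$ and $g_0^{p/2}\in\mathrm H^1(d\mu)$. Then $(N-1)/(p-1)$ is the $\varphi_p$-entropy of $g$.

In the harmonic case the rate $e^{-t}$ is optimal. J.~Dolbeault and X.~Li showed nevertheless in~\cite[Theorem~1.1]{DL} that the decay is faster at finite times if $p\in(1,2)$. Let $J_\lambda$ be defined as $J$, with the cross term $\xi_x\cdot\xi_v$ replaced by $2\,\lambda\,\xi_x\cdot\xi_v$. Their theorem associates with each non-stationary solution a function $\lambda$, with $\lambda(0)=\lambda(+\infty)=1/2$, and a function $\rho$ such that
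\begin{equation}\label{DL}
\frac d{dt}J_{\lambda(t)}\le-\,2\,\rho(t)\,J_{\lambda(t)}\,,\quad\rho>1/2\quad\mbox{a.e.}
\end{equation}
Three issues are left open in~\cite{DL}: a global improved inequality, as is known for non-degenerate diffusions~\cite{AD}; an estimate of $\rho$ in terms of $h$; and the existence of a sequence of times at which $\nabla_vh\equiv0$. We settle all three.

Our main result gives the optimal form of Proposition~\ref{Prop:Linear}. It involves two quantities. The first depends only on $\varphi$. With $d\gamma$ the standard Gaussian measure on $\R$, $m>0$ and $y\in\R$, let
\begin{equation}\label{DefF}
F_\varphi(m,y):=\inf\left\{\ig{\varphi''(w)\,|w'|^2}\,:\,w\mbox{ regular}\,,\ \ig w=m\,,\ \ig{w'}=y\right\}.
\end{equation}
The second does not depend on $\varphi$. For $t>0$ and $\mathbf e\in\R^{2d}$, let $\mathcal C_t(\mathbf e)$ be the infimum of
\[
\mathsf c[\zeta]:=\frac12\int_0^t\sup_{x\in\R^d}\big|\ddot\zeta+\dot\zeta+\Hess\psi(x)\,\zeta\big|^2\,ds
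\]
over all $\zeta\in\mathrm H^2(0,t;\R^d)$ such that $(\zeta,-\dot\zeta)(0)=\mathbf e$ and $(\zeta,\dot\zeta)(t)=0$. We set
\[
\sigma(t):=\inf_{\mathbf e\neq0}\frac{\mathbf e\cdot\M^{-1}\mathbf e}{\mathcal C_t(\mathbf e)}\,.
\]
We shall see that $\sigma(t)\ge c\,\min\{t,1\}^3$, where $c>0$ depends only on $K$ and $\|\M\|$. In the harmonic case,
\begin{equation}\label{sigma}
\sigma(t)=\tfrac43\,(e^t-1)-\tfrac23\,\big|e^{(1+i\sqrt3)\,t}-1\big|\,,
\end{equation}
so that $\sigma(t)\sim t^3/6$ as $t\to0_+$ and $\sigma(t)\sim\frac23\,e^t$ as $t\to+\infty$.

\begin{theorem}\label{Thm:Main}
Assume~\eqref{Adm} and~\eqref{Lyap}. For any regular $g_0$ and any $t>0$, the function $g=\St g_0$ satisfies
\begin{equation}\label{Local}
F_\varphi\Big(g,\sqrt{\sigma(t)}\,|\nabla g|_\M\Big)\le\sigma(t)\,e^{-\Lambda t}\,\St\big(\varphi''(g_0)\,|\nabla g_0|_\M^2\big)\quad\mbox{on}\quad\R^{2d}\,.
\end{equation}
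\begin{enumerate}
\item[\rm(i)] We have $F_\varphi(m,y)\ge\varphi''(m)\,y^2$. If $\varphi$ is not a multiple of $\varphi_1$, this inequality is strict for all $y\neq0$, and $\mathcal I[g(t,\cdot)]<e^{-\Lambda t}\,\mathcal I[g_0]$ unless $g_0$ is constant.
\item[\rm(ii)] In the harmonic case,~\eqref{Local} is optimal. For any $t>0$ and $z\in\R^{2d}$, and for any prescribed values of $g(t,z)>0$ and $|\nabla g(t,z)|_\M\ge0$, the infimum over $g_0$ of the right-hand side at $z$ equals the left-hand side.
\end{enumerate}
\end{theorem}

For $\varphi=\varphi_p$, an integration of~\eqref{Local} gives the global improved inequality. Let
\[
\kappa:=\frac2{p^2}\,(p-1)\,(2-p)\,,\quad\Phi_p(s):=s\,e^{\kappa s}\quad\mbox{if}\quad p\in(1,2)\,,
\]
\[
\Phi_2(s):=\max\left\{s+2\ig{(\sqrt s\,x-1)_+^2}\,,\ e^{s/2}-1\right\}.
\]
These functions are convex and increasing on $\R^+$, with $\Phi_p(0)=0$ and $\Phi_p(s)>s$ for $s>0$.

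\begin{theorem}\label{Thm:Global}
Assume~\eqref{Lyap}. Let $p\in(1,2]$ and let $g_0$ be admissible. Then, for any $t>0$,
\begin{equation}\label{Global}
\Phi_p\left(\sigma(t)\,\frac{J(t)}{N(t)}\right)\le\sigma(t)\,e^{-\Lambda t}\,\frac{J(0)}{N(t)}\,.
\end{equation}
If $p\in(1,2)$, this reads
\begin{equation}\label{Global2}
J(t)\,\exp\left(\kappa\,\sigma(t)\,\frac{J(t)}{N(t)}\right)\le e^{-\Lambda t}\,J(0)\,.
\end{equation}
If $p\in(1,2)$ and $\mu$ satisfies a logarithmic Sobolev inequality, which is always the case when $\Lambda>0$, then
\begin{equation}\label{Power}
J(t)\le e^{-\Lambda t}\,J(0)\,\big(1+J(0)\big)^{-c\,\min\{t,1\}^3}\quad\forall\,t\ge0\,.
\end{equation}
The constant $c>0$ depends only on $p$, $K$, $\Lambda$, the extreme eigenvalues of $\M$ and the logarithmic Sobolev constant.
\end{theorem}

To measure the accuracy of these estimates in the harmonic case, we define the worst decay and the corresponding gain by
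\[
J_\star(t,j):=\sup\big\{J(t)\,:\,g_0\mbox{ admissible}\,,\ J(0)=j\big\}\,,\quad\tau_\star(t,j):=\log\frac{e^{-t}\,j}{J_\star(t,j)}\,.
\]
The symbol $\asymp$ stands for a two-sided bound with positive constants independent of $d$.

\begin{theorem}\label{Thm:Sharp}
Consider the harmonic case, with $p\in(1,2]$.
\begin{enumerate}
\item[\rm(i)] If $p<2$, then $\tau_\star(t,j)\asymp\min\{t,1\}^3\log(1+j)$ for all $t>0$ and $j>0$, with constants depending only on $p$.
\item[\rm(ii)] Let $t>0$. As $j\to0_+$, we have $\tau_\star(t,j)\sim\kappa\,e^{-t}\,\sigma(t)\,j$ if $p<2$, and $j\log\tau_\star(t,j)\to-\,3/4$ if $p=2$.
\item[\rm(iii)] Let $t>0$, $r=\|e^{t\A}\|$ and $\theta=p\,r^2/\big(1+(p-1)\,r^2\big)$. As $j\to+\infty$, with constants depending only on $p$ and $t$,
\[
J_\star(t,j)\asymp j^{\,\theta}\,(\log j)^{1-(p+1)\,\theta/2}\,.
\]
\item[\rm(iv)] For any admissible $g_0$, we have $\lim_{t\to+\infty}e^t\,J(t)=\frac{p^2}4\,|\bar z|_\M^2$, where $\bar z:=\imu{z\,g_0}$. For a given value of $|\bar z|_\M>0$, the infimum of $J(0)$ is $\frac{3p}8\,F_{\varphi_p}\big(1,\sqrt{2/3}\,|\bar z|_\M\big)$.
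\end{enumerate}
\end{theorem}

Our last statement is the precise form of~\eqref{DL}. It shows that one can take $\lambda\equiv1/2$. Let
\[
\mathsf a(t):=\imu{|\nabla_vh|^2}\,,\quad\mathsf b(t):=\imu{\nabla_vh\cdot\nabla_xh}\,.
\]

\begin{theorem}\label{Thm:Rate}
Consider the harmonic case. Let $p\in(1,2]$ and let $g_0$ be admissible. Then $J$ is positive and of class $C^1$ on $(0,+\infty)$, and $\rho:=-\,J'/(2J)$ satisfies
\begin{equation}\label{rho}
\rho\ge\frac12+\kappa\,\frac{\mathsf a^2+\mathsf a\,\mathsf b+\mathsf b^2}{N\,J}\,,
\end{equation}
where $\kappa$ is the best possible constant. The sets $\{t>0:\rho(t)=1/2\}$ and $\{t>0:\mathsf a(t)=0\}$ coincide. If $g_0$ depends only on $\alpha_1\,x+\alpha_2\,v$ for some $(\alpha_1,\alpha_2)\in\R^2$, this set is $\{t_0+2\pi n/\sqrt3\,:\,n=0,1,2,\dots\}$ for some $t_0\in(0,2\pi/\sqrt3\,]$. Otherwise it is empty.

If $p\in(0,1]\cup(2,+\infty)$, there are smooth positive admissible data with $\lim_{t\to+\infty}e^tJ(t)\ge J(0)$. For such data,~\eqref{DL} fails for every $\lambda$ with $\lambda(0)=\lambda(+\infty)=1/2$.
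\end{theorem}

We end this introduction with an account of related work. For non-degenerate diffusions, Proposition~\ref{Prop:Linear} originates in the work of Bakry and \'Emery~\cite{BE}. Nonlinear improvements for $\varphi_p$ are due to Arnold and Dolbeault~\cite{AD}, and $\kappa$ is the constant of their computation, up to a normalization. Bolley and Gentil~\cite{BG} proved local versions of these refined entropy inequalities, and Ivanisvili and Volberg~\cite{IV} refined Beckner's inequality by means of Bellman functions.

For degenerate equations with a linear drift, sharp rates were found by Arnold and Erb~\cite{AE}, who also observed that the entropy production can vanish away from equilibrium. Defective drifts are treated in~\cite{AEW1,Monmarche}. The exact $\mathrm L^2$ norm of the propagator is computed in~\cite{ASS}, and the sharp decay of the quadratic Fisher information in~\cite{AEW2}. The bounds of~\cite{ASS,AEW2} are linear in the initial value of the functional, so they do not contain the gain studied here.

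For non-quadratic potentials, Guillin and Wang~\cite{GW} established a Bismut formula and a Harnack inequality by a coupling that we shall use. Hypercontractivity is proved in~\cite{Wang,HKMR,LL1} under various assumptions. Recent results include entropy decay at the optimal order for convex potentials~\cite{Lu}, a cubic short-time entropy estimate~\cite{LL2}, and the decay of R\'enyi divergences~\cite{LL1,LuLuo}. Hypercontractive and R\'enyi estimates also express a fast relaxation of large data, and hypercontractivity is one ingredient of~\eqref{Power}. They concern $N$, however, and do not give a strict improvement of Proposition~\ref{Prop:Linear} for all data and all times. To our knowledge,~\cite{DL} remains the closest result. The main new tool of this paper is the comparison principle of Proposition~\ref{Prop:Comparison}.

\section{Results on the Gaussian $\varphi$-Fisher information}\label{Sec:Gauss}

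In this section $x$ is a real variable, $\gamma(x)$ is the density of $d\gamma$, and $\varphi$ satisfies~\eqref{Adm}. Since $\chi$ is positive and concave on $(0,+\infty)$, it is nondecreasing, it extends continuously to $s=0$, and $\chi(s)\le C\,(1+s)$.

\subsection{Convexity and strict improvement}

The values of $\ig{w'}=\ig{x\,w}$ on regular functions of mass $m$ form a convex, symmetric and unbounded set. Hence $F_\varphi$ is finite on $(0,+\infty)\times\R$. It is even in $y$ and vanishes at $y=0$. Since $(s,q)\mapsto q^2/\chi(s)$ is convex, $F_\varphi$ is convex, and therefore continuous. By mollification, the inequality
\begin{equation}\label{Lip}
\ig{\varphi''(w)\,|w'|^2}\ge F_\varphi\left(\ig w,\ig{w'}\right)
\end{equation}
extends to Lipschitz functions with values in a compact subset of $(0,+\infty)$.

\begin{lemma}\label{Lem:Strict}
We have $F_\varphi(m,y)\ge\varphi''(m)\,y^2$. If equality holds for some $m>0$ and $y\neq0$, then $\varphi$ is a multiple of $\varphi_1$.
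\end{lemma}

\begin{proof}
Let $c=y/\chi(m)$. Any competitor in~\eqref{DefF} satisfies
\begin{equation}\label{Deficit}
\ig{\frac{|w'|^2}{\chi(w)}}-\frac{y^2}{\chi(m)}=\ig{\frac{|w'-c\,\chi(w)|^2}{\chi(w)}}+c^2\left(\chi(m)-\ig{\chi(w)}\right),
\end{equation}
and the last term is nonnegative by Jensen's inequality.

Assume that equality holds with $y>0$, and take a minimizing sequence $(w_n)$. Then $\sqrt{1+w_n}$ is bounded in $\mathrm H^1(d\gamma)$, which is compactly embedded in $\mathrm L^2(d\gamma)$. Along a subsequence, $w_n\to w$ and $\chi(w_n)\to\chi(w)$ in $\mathrm L^1(d\gamma)$. By~\eqref{Deficit} and the Cauchy-Schwarz inequality, $w_n'-c\,\chi(w_n)\to0$ in $\mathrm L^1(d\gamma)$. Thus $w\ge0$ satisfies
\[
w'=c\,\chi(w)\ \mbox{ on }\R\,,\quad\ig w=m\,,\quad\ig{\chi(w)}=\chi(m)\,.
\]
The function $w$ is nondecreasing, and a finite limit of $w$ at $\pm\infty$ must be a zero of $\chi$. Hence $w(-\infty)=0=\chi(0)$ and $w(+\infty)=+\infty$. Equality in Jensen's inequality forces $\chi$ to be affine on the range of $w$. So $\chi$ is linear, and the conclusion follows from $\varphi(1)=\varphi'(1)=0$.
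\end{proof}

\subsection{Explicit estimates for $\varphi_p$}

By homogeneity, $F_{\varphi_p}(m,y)=p\,m^p\,f_p(y/m)$, where $f_p(y)$ is the infimum of $\ig{w^{p-2}\,|w'|^2}$ over regular functions with $\ig w=1$ and $\ig{w'}=y$. We shall write
\[
k:=\tfrac12\,(p-1)\,(2-p)=\tfrac{p^2}4\,\kappa\,.
\]

\begin{lemma}\label{Lem:Phi}
If $p\in(1,2]$, then $\frac{p^2}4\,f_p(y)\ge\Phi_p\big(\frac{p^2}4\,y^2\big)$ for any $y\in\R$.
\end{lemma}

\begin{proof}
Let $w$ be a competitor for $f_p(y)$.

\noindent$\bullet$ If $p<2$, we have to show that $f_p\ge f$, where $f(y):=y^2\,e^{ky^2}$. This function satisfies
\begin{equation}\label{ODE}
f''>0\,,\quad y\,f'-2\,f=2\,k\,y^2f\,,\quad\frac{(f')^2}{f''}=\frac{2\,(1+k\,y^2)^2}{1+5\,k\,y^2+2\,k^2y^4}\,f\le2\,f\,.
\end{equation}
Let $B(s,m,n):=m^{p-2}\,n^2\exp(k\,s\,n^2/m^2)$. For $s>0$ we have $B=s^{-1}\,m^pf(Y)$ with $Y=\sqrt s\,n/m$. A direct computation and~\eqref{ODE} show that $B_{nn}=m^{p-2}f''(Y)>0$ and
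\begin{multline*}
n^2\left(B_{mm}-\frac{B_{mn}^2}{B_{nn}}\right)=(p-1)\,\frac{m^p}{s^2}\,Y^2\left(p\,f(Y)-(p-1)\,\frac{f'(Y)^2}{f''(Y)}\right)\\
\ge2\,k\,\frac{m^p}{s^2}\,Y^2f(Y)=2\,B_s\,.
\end{multline*}
Let $\gamma_s$ be the centred Gaussian measure of variance $s$ and $u(s,\cdot)=w*\gamma_s$, so that $u_s=\frac12\,u_{xx}$. For $s\in(0,1)$ we obtain
\[
\frac d{ds}\int_\R B(s,u,u_x)\,d\gamma_{1-s}=\int_\R\Big(B_s-\tfrac12\big(B_{mm}\,u_x^2+2\,B_{mn}\,u_x\,u_{xx}+B_{nn}\,u_{xx}^2\big)\Big)\,d\gamma_{1-s}\le0\,.
\]
A comparison of the values at $s=0$ and $s=1$ gives $\ig{w^{p-2}\,|w'|^2}\ge B(1,1,y)=f(y)$.

\noindent$\bullet$ If $p=2$, write $w=1+y\,x+R$. The function $R$ is orthogonal to $1$ and $x$ in $\mathrm L^2(d\gamma)$, so its Hermite expansion gives $\ig{|R'|^2}\ge2\ig{R^2}$. Since $w\ge0$, we have $|R|\ge(-1-y\,x)_+$. Hence
\[
\ig{|w'|^2}=y^2+\ig{|R'|^2}\ge y^2+2\ig{(|y|\,x-1)_+^2}\,.
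\]
On the other hand, the variational formula for the entropy, Jensen's inequality and the Gaussian Poincar\'e inequality give
\[
\frac{y^2}2=\ig{y\,x\,w}-\log\ig{e^{yx}}\le\ig{w\log w}\le\log\ig{w^2}\le\log\left(1+\ig{|w'|^2}\right).\qedhere
\]
\end{proof}

\subsection{A comparison principle}

We now show that~\eqref{Lip} only requires a Gaussian integration by parts formula, tested against functions of $w$.

\begin{proposition}\label{Prop:Comparison}
Let $G$, $U$ and $\Gamma$ be real random variables on the same probability space. Assume that $G$ takes its values in a compact subset of $(0,+\infty)$, that $U$ is bounded, that $\Gamma$ is a standard Gaussian variable, and that
\begin{equation}\label{IPP}
\E\big[\phi'(G)\,U\big]=\E\big[\phi(G)\,\Gamma\big]\quad\forall\,\phi\in C^1(\R)\,.
\end{equation}
Then $\E\big[\varphi''(G)\,U^2\big]\ge F_\varphi(\E\,G,\E\,U)$.
\end{proposition}

A rearrangement will turn $(G,U)$ into a pair of functions $(w,q)$ on $\R$ with $q\le w'$, in place of $q=w'$. The key point is that this relaxation does not lower the infimum.

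\begin{lemma}\label{Lem:Relax}
Let $w:\R\to[w_-,w_+]\subset(0,+\infty)$ be nondecreasing, and let $q$ be a bounded measurable function such that $0\le q\le w'$ in the sense of measures. Then
\[
\ig{\varphi''(w)\,q^2}\ge F_\varphi\left(\ig w,\ig q\right).
\]
\end{lemma}

\begin{proof}
We convolve $w$ and $q$ with the same mollifier. By dominated convergence and the continuity of $F_\varphi$, we can thus assume that $w$ is Lipschitz. Let $m=\ig w$ and $y=\ig q$. We can assume that $y>0$. Let $2\,c$ be a subgradient of $F_\varphi(m,\cdot)$ at $y$. By Lemma~\ref{Lem:Strict}, $c>0$.

\noindent$\bullet$ \emph{An auxiliary problem.} Fix $L\ge c$ larger than the Lipschitz constant of $\varphi'(w)$. Let $\mathcal K$ be the set of Lipschitz functions $\eta:\R\to[\varphi'(w_-),\varphi'(w_+)]$ with $0\le\eta'\le L$ such that $u:=(\varphi')^{-1}(\eta)$ satisfies $\ig u=m$. Define
\[
\mathcal L[\eta]:=\ig{\chi(u)\,\Theta(\eta')}\,,\quad\Theta(s):=\max_{s'\le s}\big(2\,c\,s'-s'^2\big)=c^2-(c-s)_+^2\,.
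\]
We have $\varphi'(w)\in\mathcal K$ and $q/\chi(w)\le(\varphi'(w))'$, so that
\begin{equation}\label{Lw}
\mathcal L[\varphi'(w)]\ge2\,c\,y-\ig{\varphi''(w)\,q^2}\,.
\end{equation}
The set $\mathcal K$ is compact for the locally uniform convergence, which implies the weak-$*$ convergence of the derivatives. Since $\Theta$ is concave, $\mathcal L$ is upper semicontinuous on $\mathcal K$. Its maximizers form a nonempty compact set. Among them we choose one, $\eta$, for which $\ig{u^2}$ is minimal.

\noindent$\bullet$ \emph{We claim that $\eta'\le c$ a.e.} If not, $a(x):=\eta(x)-c\,x$ is not nonincreasing, and there are $x_1<x_0<x_2$ with $a(x_1)<a(x_0)<a(x_2)$. For $a_1\le a(x_0)\le a_2$, let
\[
\tilde\eta(x):=c\,x+\max\{a(x),a_1\}\quad\mbox{if }x\le x_0\,,\qquad\tilde\eta(x):=c\,x+\min\{a(x),a_2\}\quad\mbox{if }x\ge x_0\,.
\]
This function is Lipschitz and $\tilde\eta(x_0)=\eta(x_0)$. Almost everywhere, $\tilde\eta'=c$ on $\{\tilde\eta\neq\eta\}$ and $\tilde\eta'=\eta'$ elsewhere. In particular $0\le\tilde\eta'\le L$. With $\tilde u=(\varphi')^{-1}(\tilde\eta)$ and $u_0=u(x_0)$, we therefore have
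\begin{equation}\label{Between}
u\le\tilde u\le u_0\quad\mbox{on}\quad(-\infty,x_0]\,,\qquad u_0\le\tilde u\le u\quad\mbox{on}\quad[x_0,+\infty)\,.
\end{equation}
The mass added on the left is continuous in $a_1$, tends to $0$ as $a_1\to-\infty$, and is positive at $a_1=a(x_0)$. The mass removed on the right has the analogous properties. We can thus choose $a_1$ and $a_2$ so that the two masses are equal and positive. Then $\tilde\eta\in\mathcal K$.

Let $b$ be a supergradient of $\chi$ at $u_0$. The function $s\mapsto\chi(s)-b\,s$ is nondecreasing for $s\le u_0$ and nonincreasing for $s\ge u_0$. By~\eqref{Between} and the equality of the masses, $\ig{\chi(\tilde u)}\ge\ig{\chi(u)}$. Since $\Theta\le\Theta(c)=c^2$, we get
\[
\mathcal L[\tilde\eta]-\mathcal L[\eta]\ge c^2\int_{\{\tilde\eta\neq\eta\}}\big(\chi(\tilde u)-\chi(u)\big)\,d\gamma\ge0\,.
\]
So $\tilde\eta$ is also a maximizer. But~\eqref{Between} gives $\ig{(\tilde u-u_0)^2}<\ig{(u-u_0)^2}$, that is, $\ig{\tilde u^2}<\ig{u^2}$. This contradiction proves the claim.

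\noindent$\bullet$ \emph{Conclusion.} Using $\eta'\le c$, $u'=\chi(u)\,\eta'$,~\eqref{Lip} and the definition of $c$, we find
\[
\mathcal L[\eta]=2\,c\ig{u'}-\ig{\varphi''(u)\,|u'|^2}\le2\,c\ig{u'}-F_\varphi\left(m,\ig{u'}\right)\le2\,c\,y-F_\varphi(m,y)\,.
\]
The result follows from~\eqref{Lw} and $\mathcal L[\varphi'(w)]\le\mathcal L[\eta]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Comparison}]
Let $\nu$ be the law of $G$, let $w_-$ and $w_+$ be the essential bounds of $G$, and write $\E[U\,|\,G]=\bar u(G)$ with $\bar u$ bounded. Since $\E\,\Gamma=0$, identity~\eqref{IPP} reads
\[
\int\phi'\,\bar u\,d\nu=\int_{w_-}^{w_+}\phi'(s)\,b(s)\,ds\,,\quad b(s):=\E\big[\Gamma\,\mathbf 1_{G>s}\big]\,.
\]
Hence $\bar u\,d\nu=b\,ds$. In particular, $\bar u$ vanishes at the atoms of $\nu$.

Let $w$ be a nondecreasing function with law $\nu$ under $\gamma$, and $q:=|\bar u(w)|$. For $s\in(w_-,w_+)$, let $x_s:=\inf\{x:w(x)>s\}$. The image of Lebesgue's measure on $(w_-,w_+)$ under $s\mapsto x_s$ is the Stieltjes measure $dw$, and $x_{w(x)}=x$ whenever $w(x)$ is not an atom of $\nu$. The event $\{G>s\}$ has probability $\int_{x_s}^{+\infty}d\gamma$. The bathtub principle, applied to $\Gamma$ and to $-\Gamma$, gives
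\begin{equation}\label{Bathtub}
|b(s)|\le\int_{x_s}^{+\infty}x\,d\gamma=\gamma(x_s)\,.
\end{equation}
For any nonnegative $\vartheta\in C_c(\R)$, we deduce that
\[
\ig{\vartheta\,q}=\int_{(w_-,w_+)}\vartheta(x_s)\,|\bar u(s)|\,d\nu(s)=\int_{w_-}^{w_+}\vartheta(x_s)\,|b(s)|\,ds\le\int_\R\vartheta(x)\,\gamma(x)\,dw(x)\,.
\]
This means that $q\le w'$. By Jensen's inequality and Lemma~\ref{Lem:Relax},
\[
\E\big[\varphi''(G)\,U^2\big]\ge\ig{\varphi''(w)\,q^2}\ge F_\varphi\left(\E\,G,\ig q\right).
\]
We conclude because $\ig q\ge|\E\,U|$ and $F_\varphi(m,\cdot)$ is even and convex.
\end{proof}

The rearrangement used above is that of Ehrhard~\cite{Ehrhard}, and~\eqref{Bathtub} is a form of the reverse isoperimetric inequality of Bakry and Ledoux~\cite{BL}. The modification of $\eta$ in Lemma~\ref{Lem:Relax} is inspired by the pooling step of isotonic regression.

\section{Sharp improved rates for the kinetic Fokker-Planck equation}\label{Sec:Kinetic}

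We have $\St f(z)=\E\,f(Z_t)$, where $Z_s=(X_s,V_s)$ solves
\begin{equation}\label{SDE}
dX_s=-\,V_s\,ds\,,\quad dV_s=\big(\nabla\psi(X_s)-V_s\big)\,ds+\sqrt2\,dW_s\,,\quad Z_0=z\,,
\end{equation}
and $W$ is a Brownian motion in $\R^d$. Since $\mu$ is invariant, $\St$ is a contraction of $\mathrm L^p(d\mu)$ for $p\ge1$. We denote the norm of this space by $\|\cdot\|_p$.

\subsection{Coupling estimates}

Let $\sigma_0(t):=\inf_{\mathbf e\neq0}|\mathbf e|^2/\mathcal C_t(\mathbf e)$, so that $\sigma\ge\sigma_0/\|\M\|$. For $t\le1$, consider the path
\[
\zeta(s)=(1-s/t)^2\,\big((1+2\,s/t)\,\mathbf e_x-s\,\mathbf e_v\big)\,.
\]
It satisfies the boundary conditions, and $|\zeta|+|\dot\zeta|+|\ddot\zeta|\le C\,t^{-2}\,|\mathbf e|$. For $t>1$, we extend by zero the path obtained for $t=1$. This shows that, for some numerical constant $c>0$,
\begin{equation}\label{Cubic}
\sigma_0(t)\ge c\,(1+K)^{-2}\min\{t,1\}^3\,.
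\end{equation}
Both $\sigma_0(t)$ and $\sigma(t)$ are finite. Indeed, for a fixed $x$, Gronwall's lemma applied backwards from $s=t$ bounds $|\mathbf e|$ by a multiple of the $\mathrm L^2$ norm of $\ddot\zeta+\dot\zeta+\Hess\psi(x)\,\zeta$.

The next lemma is essentially due to Guillin and Wang~\cite{GW}. We give the proof because we need the constants.

\begin{lemma}\label{Lem:Coupling}
Let $t>0$ and $z$, $\mathbf e\in\R^{2d}$. For any $q>1$ and any bounded measurable $f\ge0$,
\begin{equation}\label{Harnack}
\big(\St f(z+\mathbf e)\big)^q\le\St(f^q)(z)\,\exp\left(\frac{q\,\mathcal C_t(\mathbf e)}{2\,(q-1)}\right).
\end{equation}
For any $C>\mathcal C_t(\mathbf e)$, there is a standard Gaussian variable $\Gamma$, on an extension of the probability space, such that
\begin{equation}\label{Bismut}
\mathbf e\cdot\nabla\St f(z)=\sqrt C\ \E\big[f(Z_t)\,\Gamma\big]\quad\forall\,f\in C^1_b(\R^{2d})\,.
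\end{equation}
\end{lemma}

\begin{proof}
Take $C>\mathcal C_t(\mathbf e)$ and a path $\zeta$ as in the definition of $\mathcal C_t(\mathbf e)$, with $\mathsf c[\zeta]\le C$. For $\eps\in(0,1]$, the process $Z+\eps\,(\zeta,-\dot\zeta)$ starts from $z+\eps\,\mathbf e$ and equals $Z_t$ at time $t$. It solves~\eqref{SDE} with $dW_s$ replaced by $dW_s-\eps\,u^\eps_s\,ds$, where
\[
\sqrt2\,u^\eps:=\ddot\zeta+\dot\zeta+\int_0^1\Hess\psi(X+\alpha\,\eps\,\zeta)\,\zeta\,d\alpha\,.
\]
The process $u^\eps$ is adapted, and $|u^\eps|^2$ is bounded by a deterministic function of integral $\mathsf c[\zeta]$. By Girsanov's theorem,
\[
\St f(z+\eps\,\mathbf e)=\E\big[R^\eps_t\,f(Z_t)\big]\,,\quad R^\eps_s:=\exp\left(\eps\int_0^su^\eps\cdot dW-\frac{\eps^2}2\int_0^s|u^\eps|^2\right).
\]
With $q'=q/(q-1)$ we have $\E\,(R^1_t)^{q'}\le\exp\big(q'(q'-1)\,C/2\big)$. H\"older's inequality gives~\eqref{Harnack} as $C\to\mathcal C_t(\mathbf e)$.

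As $\eps\to0$, $(R^\eps_t-1)/\eps=\int_0^tR^\eps\,u^\eps\cdot dW$ converges in $\mathrm L^2$ to $\Xi:=\int_0^tu^0\cdot dW$. Hence $\mathbf e\cdot\nabla\St f(z)=\E[f(Z_t)\,\Xi]$. Let $Q:=\int_0^t|u^0|^2\,ds\le C$, and let $\Gamma'$ be a standard Gaussian variable independent of $W$. We define $\sqrt C\,\Gamma:=\Xi+\sqrt{C-Q}\,\Gamma'$. Then~\eqref{Bismut} holds, and $\Gamma$ is a standard Gaussian variable because
\[
\E\,e^{\alpha\sqrt C\,\Gamma}=e^{\alpha^2C/2}\,\E\,e^{\alpha\,\Xi-\alpha^2Q/2}=e^{\alpha^2C/2}\quad\forall\,\alpha\in\R\,.\qedhere
\]
\end{proof}

We write the logarithmic Sobolev inequality with constant $\ell>0$ as
\begin{equation}\label{LSI}
\imu{f^2\log\big(f^2/\|f\|_2^2\big)}\le\frac2\ell\imu{|\nabla f|^2}\,.
\end{equation}
It holds if $\Lambda>0$. Indeed, if $\eta$ is an eigenvalue of $\Hess\psi(x)$, the two roots of $s^2+s+\eta$ are eigenvalues of $\A(x)$. By~\eqref{Lyap} their real parts are at most $-\Lambda/2$, so their product $\eta$ is at least $\Lambda^2/4$. The criterion of~\cite{BE} gives~\eqref{LSI} with $\ell=\min\{1,\Lambda^2/4\}$. In the harmonic case we take $\ell=1$.

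\begin{lemma}\label{Lem:Hyper}
Assume~\eqref{LSI}. Let $p\in(1,2]$ and let $g_0$ be admissible. Then
\begin{equation}\label{NlogN}
N(t)\log N(t)\le C_0\,J(t)\quad\forall\,t\ge0\,,\quad C_0:=2\,(p-1)\,\|\M^{-1}\|/\ell\,,
\end{equation}
and $N(t)\le N(0)^{\theta(t)}$ for $t>0$, where $\theta(t):=p/\big(p+\ell\,\sigma_0(t)\big)$.
\end{lemma}

\begin{proof}
Jensen's inequality for the probability measure $g^p\,d\mu/N$ gives
\[
\frac1N\imu{g^p\log g^{1-p}}\le-\log N\,,\quad\mbox{that is,}\quad\imu{h^2\log(h^2/N)}\ge\frac{N\log N}{p-1}\,.
\]
Together with~\eqref{LSI}, this proves~\eqref{NlogN}.

The second estimate is a consequence of hypercontractivity. We derive the latter from the link between Harnack inequalities and the Hopf-Lax formula $Q_\eps\phi(z):=\inf_{z'}\{\phi(z')+|z-z'|^2/(2\eps)\}$, for which we refer to~\cite{BGL2}. By a theorem of Bobkov, Gentil and Ledoux~\cite[Theorem~2.1]{BGL}, inequality~\eqref{LSI} implies $\|e^{Q_\eps\phi}\|_{1+\ell\eps}\le\|e^\phi\|_1$ for any bounded measurable $\phi$ and any $\eps>0$. If $f$ lies between two positive constants,~\eqref{Harnack} gives $(\St f)^q\le e^{Q_\eps\phi}$ with $\phi=\log\St(f^q)$ and $\eps=(q-1)\,\sigma_0/q$. Hence
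\[
\|\St f\|_p\le\|f\|_q\quad\mbox{if}\quad p-1=(q-1)\,(1+\ell\,\sigma_0)\,.
\]
This extends to $f=g_0$ by truncation. Since $1/q=1-\theta+\theta/p$ and $\|g_0\|_1=1$, H\"older's inequality gives $\|g_0\|_q\le\|g_0\|_p^\theta$.
\end{proof}

\subsection{Explicit formulae in the harmonic case}

Here $\A$ is constant, $\mu$ is the standard Gaussian measure on $\R^{2d}$, and the eigenvalues of $\M$ are $1/2$ and $3/2$. The variable $Z_t$ is Gaussian, with mean $e^{t\A}z$ and covariance $\Sigma_t=\Id-e^{t\A}e^{t\A^T}$. For $\xi\in\R^{2d}$ and $t\in\R$, let $\xi_t:=e^{t\A^T}\xi$. Then
\begin{equation}\label{Flow}
|\xi_t|_\M^2=e^{-t}\,|\xi|_\M^2\,,\quad\frac d{dt}|\xi_t|^2=-\,2\,|(\xi_t)_v|^2\,,\quad\nabla\St f=e^{t\A^T}\,\St\nabla f\,.
\end{equation}
The last identity holds for $f\in\mathrm W^{1,p}(d\mu)$. If $p\in(1,2]$, this space contains all admissible data, by H\"older's inequality.

The definition of $\mathcal C_t$ is now a linear minimal energy problem. Its value is $\mathcal C_t(\mathbf e)=\mathbf e\cdot\mathsf G_t^{-1}\mathbf e$, where the controllability Gramian $\mathsf G_t$ is given by
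\[
\xi\cdot\mathsf G_t\,\xi=2\int_0^t|(\xi_{-s})_v|^2\,ds=|\xi_{-t}|^2-|\xi|^2\,.
\]
Hence $\sigma(t)=\min_{\xi\neq0}\xi\cdot\mathsf G_t\,\xi/|\xi|_\M^2$. To compute it, we can take $d=1$. The eigenvalues of $\A$ are $-\frac12\pm i\,\omega$ with $\omega=\sqrt3/2$. If $|\xi|_\M=1$, then $e^{-s/2}\,\xi_{-s}$ runs through the ellipse $\{|\cdot|_\M=1\}$, on which the maximum of the $v$-component is $2/\sqrt3$. So $(\xi_{-s})_v=\frac2{\sqrt3}\,e^{s/2}\cos(\omega s+\alpha)$, where the phase $\alpha$ is arbitrary, and
\[
\sigma(t)=\frac43\,\min_\alpha\int_0^te^s\big(1+\cos(\sqrt3\,s+2\,\alpha)\big)\,ds\,.
\]
This proves~\eqref{sigma}. With $r=\|e^{t\A}\|<1$, and after replacing $\xi$ by $\xi_t$, we also obtain
\begin{equation}\label{sigma2}
e^{-t}\,\sigma(t)=\min_{\xi\neq0}\frac{|\xi|^2-|\xi_t|^2}{|\xi|_\M^2}\ge\frac23\,(1-r^2)\,.
\end{equation}

For $\varrho\in(0,1]$, let $\U_\varrho f(z):=\E\,f\big(\varrho\,z+\sqrt{1-\varrho^2}\,\Gamma\big)$ be the Mehler operator, where $\Gamma$ is a standard Gaussian vector of the appropriate dimension. If $|\xi|=1$, then
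\begin{equation}\label{Ridge}
g_0(z)=w(\xi\cdot z)\quad\Longrightarrow\quad g(t,z)=\big(\U_{|\xi_t|}w\big)\big(\xi_t\cdot z/|\xi_t|\big)\,.
\end{equation}
Finally we use a classical factorization from second quantization, see~\cite{CMG}. With $\mathsf B=e^{t\A}/r$, we have $\St f(z)=\E\,(\U_rf)\big(\mathsf B\,z+(\Id-\mathsf B\mathsf B^T)^{1/2}\,\Gamma\big)$. The outer Markov kernel preserves $\mu$, so that
\begin{equation}\label{Factor}
\|\St f\|_p\le\|\U_rf\|_p\quad\forall\,p\ge1\,.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Main}}

Fix $t>0$ and $z$. Choose $\mathbf e$ such that $\mathbf e\cdot\M^{-1}\mathbf e=1$ and $\mathbf e\cdot\nabla g(t,z)=|\nabla g(t,z)|_\M$. The derivative $Y_s$ of $Z_s$ with respect to $z$ in the direction $\mathbf e$ solves $\dot Y=\A(X)\,Y$ with $Y_0=\mathbf e$. Multiplying~\eqref{Lyap} by $\M^{-1}$ on both sides, we get $Y_t\cdot\M^{-1}Y_t\le e^{-\Lambda t}$ almost surely.

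Let $0<\sigma'<\sigma(t)$, and let $\Gamma$ be given by Lemma~\ref{Lem:Coupling} with $C=1/\sigma'$. We set
\[
G:=g_0(Z_t)\,,\quad U:=\sqrt{\sigma'}\;Y_t\cdot\nabla g_0(Z_t)\,.
\]
For any $\phi\in C^1(\R)$, the chain rule and~\eqref{Bismut} give
\[
\E\big[\phi'(G)\,U\big]=\sqrt{\sigma'}\;\mathbf e\cdot\nabla\St\big(\phi(g_0)\big)(z)=\E\big[\phi(G)\,\Gamma\big]\,.
\]
Moreover,
\[
\E\,G=g(t,z)\,,\quad\E\,U=\sqrt{\sigma'}\,|\nabla g(t,z)|_\M\,,\quad U^2\le\sigma'\,e^{-\Lambda t}\,|\nabla g_0(Z_t)|_\M^2\,.
\]
Proposition~\ref{Prop:Comparison} applies, and~\eqref{Local} follows as $\sigma'\to\sigma(t)$.

The statements on $F_\varphi$ in (i) are those of Lemma~\ref{Lem:Strict}. The strict decay of $e^{\Lambda t}\,\mathcal I$ is obvious if $\nabla g(t,\cdot)\equiv0$. Otherwise it follows by integrating~\eqref{Local} with respect to $\mu$.

To prove (ii), take a minimizer $\xi$ in~\eqref{sigma2}, normalized by $\xi\cdot\Sigma_t\,\xi=|\xi|^2-|\xi_t|^2=1$. Then $\sigma(t)\,e^{-t}\,|\xi|_\M^2=1$. Let $w$ be any regular function on $\R$ and $g_0(z'):=w\big(\xi\cdot(z'-e^{t\A}z)\big)$. Since $\xi\cdot(Z_t-e^{t\A}z)$ has law $\gamma$, we deduce from~\eqref{Flow} that
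\[
g(t,z)=\ig w\,,\quad\sqrt{\sigma(t)}\,|\nabla g(t,z)|_\M=\left|\ig{w'}\right|.
\]
The right-hand side of~\eqref{Local} at $z$ equals $\ig{\varphi''(w)\,|w'|^2}$. We conclude by~\eqref{DefF}.\qed

\subsection{Proof of Theorem~\ref{Thm:Global}}

Let $g_0$ be regular, with arbitrary mass, and $h_0=g_0^{p/2}$. By~\eqref{Local} and Lemma~\ref{Lem:Phi},
\[
h^2\,\Phi_p\left(\sigma(t)\,\frac{|\nabla h|_\M^2}{h^2}\right)\le\sigma(t)\,e^{-\Lambda t}\,\St\big(|\nabla h_0|_\M^2\big)\,.
\]
We integrate and apply Jensen's inequality with respect to $h^2\,d\mu/N(t)$. This gives~\eqref{Global}.

If $g_0$ is admissible, then $h_0$ is the limit in $\mathrm H^1(d\mu)$ of functions $h_{0,n}$ with $0\le h_{0,n}-1/n\in C_c^\infty$. We have $h_{0,n}^{2/p}\to g_0$ in $\mathrm L^p(d\mu)$, hence $h_n(t,\cdot)\to h(t,\cdot)$ in $\mathrm L^2(d\mu)$. So $N_n(t)\to N(t)$, $J_n(0)\to J(0)$ and $J(t)\le\liminf_nJ_n(t)$. Since $\Phi_p$ is continuous and increasing,~\eqref{Global} holds for $g_0$.

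Now let $p<2$ and define
\[
\tau(t):=\log\big(e^{-\Lambda t}J(0)/J(t)\big)\in[0,+\infty]\,.
\]
By~\eqref{Global2} and the semigroup property, $\tau$ is nondecreasing, and
\begin{equation}\label{Lambert}
\tau(t)\,e^{\tau(t)}\ge\kappa\,\sigma(t)\,e^{-\Lambda t}\,\frac{J(0)}{N(t)}\,.
\end{equation}
It is therefore enough to prove~\eqref{Power} for $t\le1$. Define $L>0$ by $L\,e^L=C_0\,J(0)$. By Lemma~\ref{Lem:Hyper}, $N(0)\le e^L$ and $N(t)\le e^{\theta(t)L}$. By~\eqref{Cubic}, there is a constant $c_1>0$ such that $\kappa\,\sigma(t)\,e^{-\Lambda t}/C_0\ge c_1t^3$ and $1-\theta(t)\ge c_1t^3$ on $(0,1]$. Then~\eqref{Lambert} gives
\[
\tau\,e^\tau\ge c_1\,t^3L\,e^{c_1t^3L}\,,\quad\mbox{that is,}\quad\tau(t)\ge c_1\,t^3L\,.
\]
Finally $e^{2L}\ge1+L\,e^L$, so that $2\,L\ge\log\big(1+C_0J(0)\big)\ge\min\{C_0,1\}\log\big(1+J(0)\big)$.\qed

\subsection{Proof of Theorem~\ref{Thm:Sharp}}\label{Sec:Sharp}

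We keep the notation $\tau(t)=\log\big(e^{-t}J(0)/J(t)\big)$ for any $p>0$. In integrals with respect to $d\gamma$, the variable $x$ is real.

\medskip\noindent$\bullet$ \emph{Proof of} (i). The lower bound is~\eqref{Power}. For the upper bound we use the translates of the equilibrium, $g(t,z)=\exp(\xi_t\cdot z-|\xi_t|^2/2)$, for which
\begin{equation}\label{Translates}
J(t)=\tfrac{p^2}4\,e^{-t}\,|\xi|_\M^2\,\exp\big(\tfrac12\,p\,(p-1)\,|\xi_t|^2\big)\,.
\end{equation}
Choose $\xi$ such that $|\xi_t|=r\,|\xi|$ and $J(0)=j$, and let $u=\frac12\,p\,(p-1)\,|\xi|^2$. Since $|\xi|_\M^2\ge\frac12|\xi|^2$, we have $e^u-1\le u\,e^u\le2\,j$. Hence $\tau(t)=(1-r^2)\,u\le2\,(1-r^2)\log(1+j)$. By~\eqref{sigma2} and~\eqref{sigma}, $1-r^2\le C\min\{t,1\}^3$.

\medskip\noindent$\bullet$ \emph{Proof of} (ii) \emph{for $p<2$.} By~\eqref{NlogN}, $1\le N(t)\le N(0)\le1+C_0\,j$. So~\eqref{Lambert} gives $\liminf_{j\to0}\tau_\star/j\ge\kappa\,e^{-t}\sigma(t)$.

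For the converse we use a family of solutions that makes sense for any $p>0$. With $H_n$ the monic Hermite polynomials, let
\[
w_\eps:=1+\eps\,H_1+\tfrac{2-p}2\,\eps^2H_2+b\,\eps^4H_4\,,
\]
where $b$ is so large that $P(y):=1+y+\frac{2-p}2\,y^2+b\,y^4\ge\frac12\,(1+y^4)$ on $\R$. We have $|w_\eps(x)-P(\eps x)|\le C\,\eps^2\,(1+\eps^2x^2)$, so that $w_\eps\ge1/4$ for small $\eps$. A Taylor expansion in $\eps$, with remainders bounded by polynomials in $x$, gives
\begin{align*}
\ig{w_\eps^{p-2}\,|w_\eps'|^2}&=\eps^2+\Big((2-p)^2-2\,(2-p)^2+\tfrac12\,(2-p)\,(3-p)\Big)\,\eps^4+O(\eps^5)\\
&=\eps^2+k\,\eps^4+O(\eps^5)\,.
\end{align*}
Note that $\U_\varrho w_\eps=w_{\varrho\eps}$. By~\eqref{Ridge} and~\eqref{Flow}, the solution with $g_0=w_\eps(\xi\cdot z)$ and $|\xi|=1$ satisfies
\begin{equation}\label{Small}
J(t)=\tfrac{p^2}4\,e^{-t}\,|\xi|_\M^2\,\eps^2\,\Big(1+k\,\eps^2\,|\xi_t|^2+O\big(\eps^3|\xi_t|^3\big)\Big)\,.
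\end{equation}
Hence $\tau(t)/J(0)\to\kappa\,(1-|\xi_t|^2)/|\xi|_\M^2$ as $\eps\to0$. The limit is $\kappa\,e^{-t}\sigma(t)$ if $\xi$ is a minimizer in~\eqref{sigma2}. By continuity in $\eps$, $J(0)$ takes all small positive values, which proves the claim.

\medskip\noindent$\bullet$ \emph{Proof of} (ii) \emph{for $p=2$.} Write $g_0=1+\bar z\cdot z+R$ and $D=\imu{|\nabla R|_\M^2}$. Then $\nabla R$ has zero mean and $j=|\bar z|_\M^2+D$. On functions with zero mean, $\U_r$ has norm $r$ in $\mathrm L^2(d\mu)$. By~\eqref{Flow} and~\eqref{Factor},
\begin{equation}\label{p2}
|\bar z|_\M^2\le e^tJ(t)\le|\bar z|_\M^2+r^2D\,,
\end{equation}
so that $\tau(t)\ge(1-r^2)\,D/j$. As in the proof of Lemma~\ref{Lem:Phi},
\[
D\ge\frac12\imu{|\nabla R|^2}\ge\imu{R^2}\ge\ig{(|\bar z|\,x-1)_+^2}\,.
\]
Either $D\ge j^2$, or $|\bar z|^2\ge\frac23\,j\,(1-j)$. Since $\log\ig{(\eps\,x-1)_+^2}\sim-1/(2\,\eps^2)$ as $\eps\to0_+$, we obtain $\liminf_{j\to0}j\log\tau_\star\ge-3/4$.

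Conversely, let $g_0$ be proportional to $(1+\eps\,\xi\cdot z)_+$, with $|\xi|=1$ and $|\xi|_\M^2=3/2$. Then $j\sim\frac32\,\eps^2$ and $|\bar z|_\M^2=\pi_\eps\,j$, where $\pi_\eps=\int_{-1/\eps}^{+\infty}d\gamma$. By~\eqref{p2}, $\tau(t)\le-\log\pi_\eps$. This gives $\limsup_{j\to0}j\log\tau_\star\le-3/4$.

\medskip\noindent$\bullet$ \emph{Proof of} (iii). Constants now depend on $p$ and $t$. For large $j$, define $a$ by $j=a^{p+1}e^{(p-1)a^2/2}$, so that $a^2\asymp\log j$. We have to show that
\[
J_\star(t,j)\asymp a^2\,e^{(p-1)\,\theta\,a^2/2}\,.
\]
In dimension one, the kernel of $\U_r$ with respect to $\gamma$ is
\[
\mathsf K(x,y)=\frac1{\sqrt{1-r^2}}\,\exp\left(-\frac{r^2x^2-2\,r\,x\,y+r^2y^2}{2\,(1-r^2)}\right).
\]
By completing the square, we see that $\mathsf K(x,y)^p\,d\gamma(y)$ is a Gaussian measure of mass $C\,e^{(p-1)\theta x^2/2}$. Its mean is proportional to $x$ and its variance does not depend on $x$.

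\emph{Upper bound.} Since $\Phi_p(s)\ge e^{cs}-1$ for some $c>0$ and $N\ge1$, inequality~\eqref{Global} gives $J(t)\le C\,a^2\,N(t)$. By~\eqref{NlogN},
\[
N(0)\le C\,j/\log j\le C\,\big(a\,e^{a^2/2}\big)^{p-1}\,.
\]
For $f\ge0$ on $\R^{2d}$, let $f^*$ be the nondecreasing function on $\R$ whose law under $\gamma$ is the law of $f$ under $\mu$. Borell's theorem~\cite{Borell} states that $\imu{f_1\,\U_rf_2}\le\ig{f_1^*\,\U_rf_2^*}$ for nonnegative $f_1$ and $f_2$. By duality and~\eqref{Factor}, $N(t)^{1/p}\le\|\U_rw\|_{\mathrm L^p(d\gamma)}$ with $w=g_0^*$. Let $p'=p/(p-1)$. Minkowski's inequality, followed by H\"older's inequality on $\{|x|>a\}$, gives
\begin{align*}
N(t)^{1/p}&\le C\ig{w\,e^{\theta x^2/(2p')}}\\
&\le C\,e^{\theta a^2/(2p')}+C\,N(0)^{1/p}\left(\int_{|x|>a}e^{\theta x^2/2}\,d\gamma\right)^{1/p'}\le C\,e^{\theta a^2/(2p')}\,.
\end{align*}
Here we used that the last integral is at most $C\,a^{-1}e^{(\theta-1)a^2/2}$, because $\theta<1$. This proves the upper bound.

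\emph{Lower bound.} Fix a nonnegative $\vartheta\in C_c^\infty(0,1)$ with $\vartheta\not\equiv0$. For large $a$, let $w(x)=c_a\,\vartheta\big(a\,(x-a)\big)^{2/p}$, normalized by $\ig w=1$. Since $\gamma(x)\asymp e^{-a^2/2}$ on $[a,a+1/a]$, we have $c_a\asymp a\,e^{a^2/2}$. Take $g_0=w(\xi\cdot z)$ with $|\xi|=1$ and $|\xi_t|=r$. Then $J(0)\asymp a^{p+1}e^{(p-1)a^2/2}$, and $J(0)$ takes all large values as $a$ varies.

If $x\in[a,a+1/a]$ and $y$ is within distance $1$ of the mean of $\mathsf K(a,\cdot)^p\,d\gamma$, then $|\partial_x\log\mathsf K|\le C\,a$. For such $y$ we deduce that $\U_rw(y)\ge c\,\mathsf K(a,y)$. Hence $N(t)\ge c\,e^{(p-1)\theta a^2/2}$ by~\eqref{Ridge}. By~\eqref{NlogN},
\[
J(t)\ge c\,a^2\,e^{(p-1)\theta a^2/2}\asymp J(0)^\theta\,\big(\log J(0)\big)^{1-(p+1)\theta/2}\,.
\]

\medskip\noindent$\bullet$ \emph{Proof of} (iv). By~\eqref{Flow},
\[
e^tJ(t)=\frac{p^2}4\imu{(\St g_0)^{p-2}\,|\St\nabla g_0|_\M^2}\,.
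\]
For any $f\in\mathrm L^1(d\mu)$, $\St f\to\imu f$ in $\mathrm L^1(d\mu)$ as $t\to+\infty$. Since $\imu{\nabla g_0}=\bar z$, the integrand converges in measure to $|\bar z|_\M^2$. By convexity it is bounded by $\frac4{p^2}\,\St\big(|\nabla h_0|_\M^2\big)$, which converges in $\mathrm L^1(d\mu)$. Vitali's theorem gives the limit of $e^tJ(t)$.

If $g_0$ is regular, we let $t\to+\infty$ in~\eqref{Local} at $z=0$. Since $e^{-t}\sigma(t)\to2/3$, we obtain
\[
F_{\varphi_p}\left(\imu{g_0},\sqrt{2/3}\,|\bar z|_\M\right)\le\frac23\,\mathcal I[g_0]=\frac8{3\,p}\,J(0)\,.
\]
This extends to admissible data by the approximation used for Theorem~\ref{Thm:Global}. The data $g_0=w(\xi\cdot z)$, with $|\xi|=1$, $|\xi|_\M^2=3/2$ and $w$ as in~\eqref{DefF}, show that the bound is optimal.\qed

\subsection{Proof of Theorem~\ref{Thm:Rate}}

\noindent$\bullet$ \emph{The derivative of $J$.} Let $\beta=(2-p)/p$, so that $\kappa=\beta\,(1-\beta)$. The function $h$ solves~\eqref{KFP} with the additional source term $\beta\,|\nabla_vh|^2/h$. Assume first that $g_0$ is positive and is the sum of a constant and a $C_c^\infty$ function. Integrating by parts as in~\cite[Section~3.1]{DL} and using $\A\M+\M\A^T=-\M$, we get $-\frac12\,J'=\frac12\,J+\mathcal R$ with
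\begin{align}
\mathcal R&=\sum_{i=1}^d\imu{\left(|\nabla\partial_{v_i}h|_\M^2-2\,\beta\,\frac{\partial_{v_i}h}h\,\nabla h\cdot\M\,\nabla\partial_{v_i}h+\beta\,\frac{|\partial_{v_i}h|^2}{h^2}\,|\nabla h|_\M^2\right)}\nonumber\\
&=\sum_{i=1}^d\imu{\Big|\nabla\partial_{v_i}h-\beta\,\frac{\partial_{v_i}h}h\,\nabla h\Big|_\M^2}+\kappa\imu{\frac{|\nabla_vh|^2\,|\nabla h|_\M^2}{h^2}}\,.\label{Remainder}
\end{align}

Now let $g_0\in\mathrm L^p(d\mu)$ be nonnegative and nonzero. Then $g$ is smooth and positive for $t>0$. Its derivatives in $z$ are $\partial^\alpha g=\E[g_0(Z_t)\,P_\alpha]$, where $P_\alpha$ is a polynomial in $Z_t-e^{t\A}z$ with coefficients continuous in $t$. Since $0<\Sigma_t<\Id$, their values at a given point depend continuously on $(t,g_0)\in(0,+\infty)\times\mathrm L^p(d\mu)$. H\"older's inequality gives
\[
|\partial^\alpha g|\le C_\alpha\,g^{3/4}\,\big(\St g_0^p\big)^{1/(4p)}\,,
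\]
locally uniformly in $t>0$. The integrands of $J$ and $\mathcal R$ are products of $g^p$ with polynomials of degree at most $4$ in the quantities $\partial^\alpha g/g$. As $g^p\le\St g_0^p$, they are bounded by $C\,\St g_0^p$. This majorant is continuous in $(t,g_0)$ with values in $\mathrm L^1(d\mu)$. Hence $J$ and $\mathcal R$ are continuous in $(t,g_0)$. The identity $J'=-J-2\,\mathcal R$, integrated in time, extends by density to all admissible data, and $J\in C^1(0,+\infty)$.

The operator $\St$ is injective on $\mathrm L^p(d\mu)$. Indeed, $\St f=0$ means that the two-sided Laplace transform of $f(z)\exp(-\frac12\,z\cdot\Sigma_t^{-1}z)$ vanishes identically. By~\eqref{Flow}, it follows that $J(t)>0$, and $\rho=\frac12+\mathcal R/J$.

\medskip\noindent$\bullet$ \emph{The estimate of $\rho$.} Let $\mathcal Q(s_1,s_2)=s_1^2+s_1s_2+s_2^2$. By the Cauchy-Schwarz inequality,
\[
|\nabla_vh|^2\,|\nabla h|_\M^2\ge\mathcal Q\big(|\nabla_vh|^2,\nabla_vh\cdot\nabla_xh\big)\,.
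\]
Since $\mathcal Q$ is convex, Jensen's inequality with respect to $h^2\,d\mu/N$ and~\eqref{Remainder} give $\mathcal R\ge\kappa\,\mathcal Q(\mathsf a,\mathsf b)/N$. This is~\eqref{rho}.

Assume that~\eqref{rho} holds with a constant $\kappa'$, and consider the solutions of~\eqref{Small} with $\xi_x$ parallel to $\xi_v$. For these, $\mathcal Q(\mathsf a,\mathsf b)=\mathsf a\,J$. As $\eps\to0$, we deduce from~\eqref{Small} and~\eqref{Flow} that
\[
k\,\eps^2\,(1-|\xi_t|^2)+o(\eps^2)=\tau(t)\ge2\,\kappa'\int_0^t\frac{\mathsf a}N\,ds=\kappa'\,\frac{p^2}4\,\eps^2\,(1-|\xi_t|^2)+o(\eps^2)\,.
\]
Hence $\kappa'\le\kappa$.

\medskip\noindent$\bullet$ \emph{The exceptional times.} If $\mathsf a(t)=0$, then $\mathcal R(t)=0$. The converse follows from~\eqref{Remainder} if $p<2$. If $p=2$, $\mathcal R(t)=0$ means that $\nabla_vg(t,\cdot)$ is constant, and this constant is zero because $g\ge0$.

By~\eqref{Flow} and the injectivity of $\St$, we have $\mathsf a(t)=0$ if and only if $g_0$ is invariant under the translations of $e^{t\A}(\{0\}\times\R^d)=D_t\otimes\R^d$. Here $D_t$ is the line of $\R^2$ spanned by
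\[
\big(-2\sin\omega t\,,\ \sqrt3\cos\omega t-\sin\omega t\big)\,,\quad\omega=\sqrt3/2\,.
\]
The map $t\mapsto D_t$ has period $2\pi/\sqrt3$, and takes each line through the origin as a value exactly once per period. The invariance of $g_0$ under $D\otimes\R^d$ means that $g_0$ depends only on $\alpha_1x+\alpha_2v$, with $(\alpha_1,\alpha_2)$ normal to $D$. Since $g_0$ is not constant, this can happen for at most one line $D$. The description of the exceptional set follows.

\medskip\noindent$\bullet$ \emph{The range of $p$.} If $p=1$, then $e^tJ(t)$ is constant for the solutions of~\eqref{Translates}. If $p\in(0,1)\cup(2,+\infty)$, then $k<0$, and~\eqref{Small} gives $\lim_{t\to+\infty}e^tJ(t)>J(0)$ for small $\eps$. On the other hand,~\eqref{DL} with $\lambda(0)=\lambda(+\infty)=1/2$ implies $\limsup_{t\to+\infty}e^tJ(t)<J(0)$, because $J_{\lambda(t)}/J\to1$.\qed

\subsection{Concluding remarks}

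In~\cite[Section~3.4]{DL}, the total gain $\int_0^{+\infty}(2\rho-1)\,dt$ is interpreted as a delay. For the exact rate $\rho$ of Theorem~\ref{Thm:Rate}, Theorem~\ref{Thm:Sharp}~(iv) gives its value,
\[
\tau(+\infty)=\log\frac{4\,J(0)}{p^2\,|\bar z|_\M^2}\,.
\]
It is infinite exactly when the initial datum has zero mean position and zero mean velocity. By Lemma~\ref{Lem:Phi}, the asymptotic prefactor $J_\infty=\lim_{t\to+\infty}e^tJ(t)$ satisfies $\Phi_p\big(\frac23J_\infty\big)\le\frac23J(0)$. It is therefore at most logarithmic in $J(0)$, whereas Proposition~\ref{Prop:Linear} only gives $J_\infty\le J(0)$.

Some questions remain open. The pointwise inequality~\eqref{Local} is exactly optimal, but its almost extremal data depend on the point $z$. After integration we obtain $\tau_\star(t,j)$ up to constants and in the limits of Theorem~\ref{Thm:Sharp}; we do not know its exact value at finite $t$ and $j$. Our optimality statements concern the harmonic case only. For other potentials, the rate $\Lambda$ allowed by~\eqref{Lyap} need not be the true asymptotic rate. Finally, the method uses the boundedness of $\Hess\psi$ both in~\eqref{Lyap} and in the construction of the Gaussian variable of Lemma~\ref{Lem:Coupling}.

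\end{document}
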